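\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Spin-Peierls order of a spin-1/2 Heisenberg antiferromagnet\\
on the CaV$_4$O$_9$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a spin-1/2 Heisenberg antiferromagnet on the 1/5-depleted square
lattice has the spin-Peierls phase which Sachdev and Read proposed on the basis
of a phenomenological height model. The Hamiltonian has the full lattice
symmetry and contains only short-range, antiferromagnetic, two-spin exchange.
In an open set of couplings, with strongly frustrated and weakly coupled
plaquettes, the dimer correlations have long-range order at zero and at low
temperature. The spin correlations decay exponentially, and the dynamic spin
structure factor has a gap. We exhibit a line of couplings on which this phase
lies between the two symmetric paramagnets.
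\end{abstract}
\maketitle

The spin gap of CaV$_4$O$_9$~\cite{expt} drew attention to $S=1/2$
antiferromagnets, $H=\sum J_{ij}\,{\bf S}_i\cdot{\bf S}_j$, on the 1/5-depleted
square lattice. This lattice consists of squares (the $A$ plaquettes), with
exchange $J_A$ on their sides, whose corners are joined by links with exchange
$J_{BC}$. The remaining faces are octagons, which form a checkerboard of two
classes, $B$ and $C$. There are two evident paramagnets with the full lattice
symmetry~\cite{ueda}: one has a singlet on every link (phase I), and the other
a resonating singlet on every plaquette (phase III). Sachdev and
Read~\cite{sr} argued that a spin-Peierls phase (II) may lie between them. In
it the singlets prefer the $AC$ sides to the $AB$ sides, or the reverse, so
that the unit cell doubles. Their argument replaces the spins by dimers, and
minimizes the potential of a height model whose coefficients are not computed
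from the $J_{ij}$. It leaves basic questions open. Does any Heisenberg
Hamiltonian on this lattice have phase II? If so, for which exchange constants?
We will establish the phase, with proof, for an explicit family of
Hamiltonians.

Later work on this lattice has found other states. (i) In the nearest-neighbor
model, Monte Carlo calculations place a N\'eel phase between I and
III~\cite{troyer}. (ii) With frustration, finite clusters show low-lying
singlets~\cite{albrecht}, and there are exact plaquette and dimer ground states
which keep the unit cell~\cite{bose}. (iii) Closest to the present work, Kotov,
Zhitomirsky and Sushkov~\cite{kzs} mapped weakly coupled frustrated plaquettes
to pseudospins, as had been done for the pyrochlore lattice~\cite{harris}, and
treated these by spin-wave and Brueckner approximations. They found columnar
dimer order which, as they point out, is not the order of Ref.~\cite{sr}. We
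will use their limit, with different couplings between the plaquettes. On other
two-dimensional lattices, spontaneously dimerized exact ground states have been
constructed with multiple-spin interactions~\cite{multi}, and with two-spin
exchange at the price of a large degeneracy~\cite{sidd}. Reflection
positivity~\cite{dls,fl,fils}, on which we rely, is known to survive certain
kinds of frustration~\cite{schupp}, and has recently been used to exclude
staggered dimer order in the $J_1$-$J_2$ model~\cite{zhang}. We know of no
earlier derivation of phase II from a spin Hamiltonian.

We label the plaquettes by the sites $p$ of a periodic $L\times L$ square
lattice, with $L$ even and $N=L^2$. Each has exchange $J_A$ on its sides and
$J_D$ on its diagonals. For neighbors $p,q$, let ${\bf S}_0$ be the spin of $p$
on the link to $q$, let ${\bf S}_\pm$ be the two spins of $p$ adjacent to it,
and let primes denote their mirror images in $q$. The two plaquettes interact
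by
\begin{equation}
V_{pq}=J_{BC}\,{\bf S}_0\cdot{\bf S}_0'
+J_2\sum_\pm({\bf S}_0\cdot{\bf S}_\pm'+{\bf S}_\pm\cdot{\bf S}_0')
+J_3\sum_\pm{\bf S}_\pm\cdot{\bf S}_\pm' .
\label{V}
\end{equation}
Thus $J_D$ and $J_2$ couple second neighbors of the square-octagon graph, and
$J_3$ acts on the two chords parallel to each link. All symmetries of the graph
are preserved. We assume $J_A,J_{BC},J_3>0$, $J_2\ge0$ and
$2J_2^2\le J_{BC}J_3$, and define
\begin{align}
\lambda^2&=\frac{J_{BC}J_3}{8J_A^2},\qquad
\rho=\frac13+\frac{2(J_2-J_3)^2}{3J_{BC}J_3},\nonumber\\
h&=\frac43-\frac{4J_2}{J_3}
+\frac{4(5J_2+J_3)(J_2-J_3)+24J_A(J_A-J_D)}{3J_{BC}J_3}.
\label{par}
\end{align}
We hold $h$ and the ratios $J_{BC}:J_2:J_3$ fixed and take $\lambda$ small but
nonzero, so that $J_D/J_A=1+O(\lambda^2)$. The order parameter of phase II is
$\Psi=N^{-1}\sum_p\Psi_p$, where $\Psi_p$ is the sum of
${\bf S}_i\cdot{\bf S}_j$ over the two $AB$ sides of $p$ minus the sum over its
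two $AC$ sides. It is odd under the translation that exchanges $B$ and $C$.

Our main result applies in either of two cases:\\
({\em a\/}) the number $\mu=1-1.3\,(|h|/4+1.06\rho)^{1/2}$ is positive;\\
({\em b\/}) $\rho<1$ and $|h|\le h_0$, for a sufficiently small
$h_0(\rho)>0$; here we put $\mu=0.03$.\\
Then there are positive constants $\lambda_0$, $c$ and an integer $\ell$ such
that the thermal average obeys
\begin{equation}
\langle\Psi^2\rangle\ge2\mu\qquad
\mbox{for }0<\lambda\le\lambda_0,\quad 0\le T\le c\lambda^2J_A,
\label{main}
\end{equation}
for all sufficiently large $L$ divisible by $4\ell$. This is long-range order,
the usual criterion for spontaneous breaking of the $B\leftrightarrow C$
symmetry. We also show that the system is a paramagnet with a spin gap. For any
fixed $h$ and $\rho$, small $\lambda$, and $T\le cJ_A$, spins $i$ in $p$ and
$j$ in $q$ satisfy
\begin{equation}
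|\langle S^z_i(\tau)S^z_j(0)\rangle|\le{\rm const}\times e^{-|p-q|-cJ_A\tau}
\label{gap}
\end{equation}
at imaginary times $0\le\tau\le1/(2T)$.

The proof of (\ref{main}) has four steps. We compare the energy with that of a
pseudospin model, and show that every pseudospin state of low energy density
is ordered up to a large scale $\ell$. We then turn this into exponentially
small probabilities for the spins, and finish with a Peierls argument. The
difficulty is that the pseudospin model is never classical, because
$\rho\ge1/3$, so there is no small parameter in which to expand about its
ordered states. From now on $J_A=1$. The letter $c$ denotes small positive
constants. These, and the constants implied by $O(\cdot)$, depend only on $h$
and the fixed ratios, and are uniform on compact subsets of the allowed region.

We begin with the pseudospins. Up to a constant, $H=H_0+V+D$. Here
$H_0=\frac12\sum_p{\bf T}_p^2$, with ${\bf T}_p$ the total spin of $p$,
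$V=\sum V_{pq}$, and $D$ is the excess exchange $J_D-1=O(\lambda^2)$ on the
diagonals. Let $P_p$ project on the two singlets of $p$, and let $Q_p=1-P_p$,
so that $H_0\ge\sum Q_p$. The three ways of pairing four spins into singlets
have overlaps of modulus $1/2$. Hence, in the singlet space,
\begin{equation}
-4\,{\bf S}_i\cdot{\bf S}_j=
\begin{cases}
1+X_p+\sqrt3Z_p&\mbox{on an $AC$ side,}\\
1+X_p-\sqrt3Z_p&\mbox{on an $AB$ side,}\\
1-2X_p&\mbox{on a diagonal,}
\end{cases}
\label{pauli}
\end{equation}
where $X_p,Y_p,Z_p$ are Pauli matrices. We define them to vanish on the other
14 states of the plaquette. Note that $\Psi_pP_p=\sqrt3Z_p$.

Write $P_{pq}=P_pP_q$. A spin operator turns a singlet into a triplet, so
$P_pV_{pq}P_p=0$, and $V_{pq}P_{pq}$ raises $H_0$ by exactly 2. Let $g$ be the
$3\times3$ matrix of couplings in (\ref{V}). Rotation invariance gives
$P_pS^\alpha_iS^\beta_jP_p=\delta_{\alpha\beta}\Gamma_{ij}/12$, with
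$\Gamma_{ij}=4P_p\,{\bf S}_i\cdot{\bf S}_jP_p$. Therefore
$P_{pq}V_{pq}^2P_{pq}={\rm tr}(\Gamma_pg\Gamma_qg)/48$. In the basis
${\bf S}_0$, $({\bf S}_+\pm{\bf S}_-)/\sqrt2$, with ${\bf S}_+$ on the side of
the $C$ octagon,
\[
g=\begin{pmatrix}J_{BC}&\sqrt2J_2&0\\ \sqrt2J_2&J_3&0\\0&0&J_3\end{pmatrix},
\qquad
\Gamma=\begin{pmatrix}3&-\sqrt2(1+X)&-\sqrt6Z\\
-\sqrt2(1+X)&2(1+X)&0\\-\sqrt6Z&0&4-2X\end{pmatrix}.
\]
Our assumption on $J_2$ says that $g$ is positive semidefinite. Multiplying
out,
\begin{align*}
{\rm tr}(\Gamma_pg\Gamma_qg)={}&12J_{BC}J_3Z_pZ_q
+[4J_{BC}J_3+8(J_2-J_3)^2]X_pX_q\\
&+4[J_{BC}(J_3-3J_2)+(5J_2+J_3)(J_2-J_3)](X_p+X_q)+{\rm const}.
\end{align*}
Projected on the singlets, $D-\frac12\sum V_{pq}^2$ is thus
$\lambda^2H_{\rm e}+e_0N$, with $e_0=O(\lambda^2)$ a constant and
\begin{equation}
H_{\rm e}=-\sum_{\langle pq\rangle}(Z_pZ_q+\rho X_pX_q)-h\sum_pX_p .
\label{He}
\end{equation}

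To control the error, we use the following fact. If ${\cal A}$ is Hermitian and
$P{\cal A}P=0$ for a projector $P$, then
$|\langle{\cal A}\rangle|\le2\|{\cal A}\|\langle1-P\rangle^{1/2}$ in any state,
and so
\begin{equation}
\pm{\cal A}\le\|{\cal A}\|\,[\,y+(1-P)/y\,]\qquad\mbox{for all }y>0 .
\label{off}
\end{equation}
Applying this to each $V_{pq}$, with $y$ a large multiple of $\lambda$, gives
\begin{equation}
\sum_pQ_p\le2H+O(\lambda^2N).
\label{Q}
\end{equation}
Now make one step of a Schrieffer-Wolff transformation~\cite{sw}, with $U=e^G$
and $G=\frac12\sum(P_{pq}V_{pq}-V_{pq}P_{pq})$. Put
$V_1=\sum(P_{pq}V_{pq}+V_{pq}P_{pq})$ and
$V_2=V-V_1=\sum(1-P_{pq})V_{pq}(1-P_{pq})$. Then $[H_0,G]=-V_1$, and
\[
U^\dagger HU=H_0+V_2+R+O(\lambda^3N),\qquad R=D+[V_2+V_1/2,G].
\]
The remainder is bounded in norm by Taylor's formula, since $U$ is unitary and
each nested commutator is a sum of $O(N)$ local terms. Project each local term
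of $R$ on the singlets of the plaquettes it touches. The terms with $V_2$
vanish. So do those involving two different links, because some plaquette is
then excited only once. The rest give $D-\frac12\sum V_{pq}^2$. Hence
(\ref{off}), with $y=\lambda$, applies to each term of
$R-\lambda^2H_{\rm e}-e_0N$, and bounds their sum by
$O(\lambda^3N)+O(\lambda)\sum Q_p$. Also $\pm V_2\le O(\lambda)\sum Q_p$. For
small $\lambda$ these multiples of $\sum Q_p$ are dominated by $H_0$, and
\begin{equation}
U^\dagger HU\ge\lambda^2H_{\rm e}+e_0N-O(\lambda^3N).
\label{lower}
\end{equation}
If all plaquettes are singlets, the two sides have the same expectation value
to this accuracy.

Let $E_0$ be the ground state energy of $H$, and $E_{\rm e}$ that of
$H_{\rm e}$ on $N$ pseudospins. We call a state of the spins {\em $\delta$-low}
if $\langle H\rangle\le E_0+\delta\lambda^2N$, and a state of the pseudospins
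$\delta$-low if $\langle H_{\rm e}\rangle\le E_{\rm e}+\delta N$. Given a
$\delta$-low spin state, apply $U^\dagger$, and on each plaquette replace the
nonsinglet part by a completely mixed pseudospin. The last operation preserves
the expectation of any product of Pauli matrices on distinct plaquettes. Since
$E_0\le\lambda^2E_{\rm e}+e_0N+O(\lambda^3N)$, Eq.~(\ref{lower}) shows that the
resulting pseudospin state is $(\delta+O(\lambda))$-low. Since
$\|[G,Z_p]\|=O(\lambda)$, the values of $\langle Z_p\rangle$ and of
$\langle Z_pZ_q\rangle$, for any $p\ne q$, have changed only by $O(\lambda)$.

We now turn to the second step, which concerns the pseudospins alone. Let
$\gamma_k=(\cos k_x+\cos k_y)/2$ and $\epsilon_k=1-\gamma_k$. We use unitary
Fourier transforms, so that the lattice gradient obeys
$|\nabla\phi|^2=\sum_k4\epsilon_k|\phi_k|^2$. The matrices $X$ and $Z$ are real
and $\rho>0$, so $H_{\rm e}$ satisfies Gaussian domination~\cite{dls,kls}: if
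we write $-\sum Z_pZ_q=\frac12|\nabla Z|^2-2N$ and shift $Z$ by any real
function $\phi$, the ground state energy does not decrease. Equivalently,
\begin{equation}
H_{\rm e}-E_{\rm e}\ge(\nabla\phi,\nabla Z)-\tfrac12|\nabla\phi|^2 .
\label{gd}
\end{equation}
The usual infrared bound follows by perturbation theory about the exact ground
state. We need it in an arbitrary $\delta$-low state, and obtain it by
measuring $Z$ weakly and choosing $\phi$ according to the outcome.

Let $a$ and $b$ be convolution operators with real, even symbols $a_k$, $b_k$.
For $\xi\in{\mathbb R}^N$ put $M_\xi=(2\pi)^{-N/4}\exp(-|\xi-aZ|^2/4)$, so that
$\int M_\xi^2\,d\xi=1$. Take $\phi=b\xi$ in (\ref{gd}), multiply by $M_\xi$ on
the left and right, and integrate. The right side becomes
\begin{equation}
\sum_k\epsilon_k\left[(4a_kb_k-2a_k^2b_k^2)|Z_k|^2-2b_k^2\right].
\label{rhs}
\end{equation}
On the left side, the matrix element of $H_{\rm e}$ between configurations
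$z,z'$ of the $Z_p$ is multiplied by $\exp(-|a(z-z')|^2/8)$. To first order in
the exponent, $-hX_p$ changes by $(h/2N)\sum_ka_k^2X_p$, and $-\rho X_pX_q$
changes by $(\rho/N)\sum_ka_k^2[X_pX_q-Y_pY_q\cos k\cdot(p-q)]$. The remainder
in each term has norm $O(\max a_k^4)$. We average the state over translations
and rotations of the lattice, and denote the nearest-neighbor correlations of
$X,Y,Z$ by $n_x,n_y,n_z$. The expectation of the left side is then at most
\begin{equation}
\delta N+2\sum_ka_k^2d_k+O(N\max a_k^4),\qquad
d_k=\frac h4\langle X_p\rangle+\rho(n_x-\gamma_kn_y).
\label{lhs}
\end{equation}
Fix a cutoff $\kappa>0$, and even functions $0\le u_k\le1$ and
$s_k\ge c/\sqrt{\epsilon_k}$. For $\epsilon_k>\kappa$ choose $a_k,b_k\ge0$ with
$a_k^2=tu_k/(4\epsilon_ks_k)$ and $b_k^2=tu_ks_k/(4\epsilon_k)$, and let both
vanish otherwise. Since $\sum_k|Z_k|^2=N$, the quartic terms in (\ref{rhs}) and
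(\ref{lhs}) are $O(Nt^2/\kappa)$. Dividing by $tN$ and taking
$t=\sqrt{\delta\kappa}$, we obtain
\begin{equation}
\frac1N\sum_{\epsilon_k>\kappa}u_k\langle|Z_k|^2\rangle\le
\frac1{2N}\sum_{\epsilon_k>\kappa}u_k
\left(s_k+\frac{d_k}{\epsilon_ks_k}\right)+O(\sqrt{\delta/\kappa}).
\label{ir}
\end{equation}

We use this to bound the weight at long wavelengths,
$W=N^{-1}\sum_{\epsilon_k\le\kappa}\langle|Z_k|^2\rangle$, which the averaging
has not changed. Below, $\int$ denotes the mean over the Brillouin zone.
Replacing the sum on the right of (\ref{ir}) by this mean costs
$O(\sqrt\kappa)$, once $L$ is large enough for the given $\kappa$.

In case ({\em a\/}) take $u_k=1$ and $s_k=s/\sqrt{\epsilon_k}$, with
$s^2=|h|/4+1.06\rho$. The mean is $I(s+\bar d/s)/2$, where
$I=\int\epsilon^{-1/2}$, and $\bar d$ is $d_k$ with $\gamma_k$ replaced by
$\bar\gamma=1-I^{-1}\int\epsilon^{1/2}$. Expansion in $\gamma$ gives
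$I=\sum_nf_{2n}f_n^2$, with $f_n=4^{-n}\binom{2n}n\le(\pi n)^{-1/2}$. Hence
\[
1\le I\le1+\frac3{32}+\frac{315}{8192}
+(2\pi^3)^{-1/2}\int_{5/2}^\infty\frac{dn}{n^{3/2}}<1.3 .
\]
From $1-\gamma/2-\gamma^2/2\le\sqrt{1-\gamma}\le1-\gamma/2$ and
$\int\gamma^2=1/4$ we get $7/8\le\int\epsilon^{1/2}\le1$, and so
$0\le\bar\gamma<1/3$. For two links sharing a site, $X_pX_q$ and $Y_qY_r$
anticommute, which implies $n_x^2+n_y^2\le1$. Thus
$n_x-\bar\gamma n_y\le\sqrt{10}/3<1.06$, and $\bar d\le s^2$. The mean is at
most $1.3s=1-\mu$, while the left side of (\ref{ir}) is $1-W$.

In case ({\em b\/}) we use the sum rule of Kennedy, Lieb and
Shastry~\cite{kls}. Compare the energy of the state with that of three others:
the state with all $Z_p=1$, the given state with $X$ and $Z$ interchanged, and
the given state rotated about $Z$ by $\pm\pi/2$ on the two sublattices. Up to
errors $O(\delta+|h|)$, this gives in turn $n_z+\rho n_x\ge1$, $n_x\le n_z$,
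and $-n_y\le n_x$; the second uses $\rho<1$. For small $\delta$ and $h$ it
follows that $n_z\ge1/2$, and that $d_k\le(1+\gamma_k)n_z+O(\delta+|h|)$ when
$\gamma_k\ge0$. Take $u_k=\max(\gamma_k,0)$ and
$s_k^2=n_z(1+u_k)/\epsilon_k$. As $n_z=N^{-1}\sum\gamma_k\langle|Z_k|^2\rangle$,
the left side of (\ref{ir}) is at least $n_z-W$. On the right we meet the
integral $\int u[(1+\gamma)/(1-\gamma)]^{1/2}=0.646\ldots$ of Ref.~\cite{kls}.
Up to the errors, then, $W\ge n_z-0.65\sqrt{n_z}>0.04$. We choose $h_0$ to make
the error $O(|h|)$ less than $0.01$. In both cases we have shown, for small
$\delta$, that
\begin{equation}
W\ge\mu-O(\sqrt\kappa+\sqrt{\delta/\kappa}).
\label{W}
\end{equation}

Next, divide the lattice into $\ell\times\ell$ blocks $\Lambda$, and let
$m_\Lambda$ be the mean of $Z_p$ in $\Lambda$. Let $\Pi$ replace a function by
its block means, so that $|\Pi Z|^2=\ell^2\sum m_\Lambda^2$. The Poincar\'e
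inequality on a block gives $|(1-\Pi)\phi|\le(\ell/2)|\nabla\phi|$. If $Z_<$ is
the part of $Z$ with $\epsilon_k\le\kappa$, then
$|(1-\Pi)Z_<|\le\ell\sqrt\kappa\,|Z_<|$, and
\[
|Z_<|^2=(Z,Z_<)\le\big(|\Pi Z|+\ell\sqrt{\kappa N}\big)|Z_<| .
\]
Hence $\langle|\Pi Z|^2\rangle\ge(W-2\ell\sqrt\kappa)N$. We also consider
functions $\sigma_p=\pm1$ which alternate in stripes of width $2\ell$. Taking
$\phi=\langle Z\rangle$ in (\ref{gd}) gives
$|\nabla\langle Z\rangle|^2\le2\delta N$ in any $\delta$-low state. As $\sigma$
is the derivative of a triangular wave of amplitude $\ell$, summation by parts
gives $\langle(\sigma,Z)\rangle\le\ell\sqrt{2\delta}\,N$.

Now put $\eta=\mu/16$, $\kappa=\eta^2/(64\ell^2)$ and $\delta=\delta_0/\ell^2$,
with $\delta_0$ a small constant independent of $\ell$. We transfer the last
two bounds to the spins, by the correspondence found after (\ref{lower}). The
terms $Z_p^2$, which it does not cover, contribute at most $N/\ell^2$ to
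$|\Pi Z|^2$. If $\ell$ is large, and then $\lambda$ is small and $L$ large, it
follows that every $2\delta$-low state of the spins obeys
\begin{equation}
\langle|\Pi Z|^2\rangle\ge(\mu-\eta)N,\qquad
\langle(\sigma,Z)\rangle\le\eta N .
\label{means}
\end{equation}

The third step converts (\ref{means}) into bounds on probabilities. It plays
the role of the exponential localization of Fr\"ohlich and Lieb~\cite{fl}, and
uses exponential weights in the manner of Agmon~\cite{agmon}. The $Z_p$ commute
and have eigenvalues $0,\pm1$. Let $F$ be either $-|\Pi Z|^2$ or $(\sigma,Z)$,
and write (\ref{means}) as $\langle F\rangle\le F_0$. In either case $F$
changes by at most 4 when one $Z_p$ changes. Let $\psi$ be a $\delta$-low
eigenvector of $H$ with energy $E$, and let $\psi_\nu$ be $e^{\nu F}\psi$
normalized, with $0\le\nu\le1$. Then
\[
E=\langle\psi_\nu|H_\nu|\psi_\nu\rangle,\qquad
H_\nu=\tfrac12\left(e^{\nu F}He^{-\nu F}+e^{-\nu F}He^{\nu F}\right).
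\]
The matrix elements of $H_\nu-H$ are those of $H$ multiplied by
$\cosh[\nu(F(z)-F(z'))]-1$. There is no contribution from $H_0$, which commutes
with $F$. Resolve $V_{pq}$ into 81 pieces, according to the eigenvalues of
$Z_p$ and $Z_q$ on its two sides. Each piece is multiplied by a function of the
other $Z$'s of size $O(\nu^2)$. So the change in $V_{pq}$ has norm
$O(\nu^2\lambda)$, and still vanishes between two factors of $P_p$. Likewise
the change in $D$ has norm $O(\nu^2\lambda^2N)$. Using (\ref{off}) with
$y=\lambda$, then (\ref{Q}) and $E=O(\lambda^2N)$, we find in the state
$\psi_\nu$
\[
\langle H\rangle-E\le O(\nu^2)\Big[\lambda^2N+\sum_p\langle Q_p\rangle\Big]
\le O(\nu^2)\big[\lambda^2N+|\langle H\rangle-E|\big].
\]
Thus $\psi_\nu$ is $2\delta$-low for $\nu\le c\sqrt\delta$. In this range
$\partial_\nu\ln\langle\psi|e^{2\nu F}|\psi\rangle
=2\langle\psi_\nu|F|\psi_\nu\rangle\le2F_0$. By Markov's inequality, the event
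$F\ge F_0+\eta N$ has probability at most $e^{-2\nu\eta N}$ in $\psi$. The
eigenvectors that are not $\delta$-low have total thermal weight at most
$16^Ne^{-\delta\lambda^2N/T}$, which is below $e^{-N}$ if
$T\le\delta\lambda^2/4$. At these temperatures,
\begin{equation}
{\rm Prob}(F\ge F_0+\eta N)\le2e^{-cN/\ell},
\label{ld}
\end{equation}
with $c$ independent of $\ell$. Call a block positive if
$m_\Lambda\ge m\equiv\sqrt{\mu-2\eta}$, negative if $m_\Lambda\le-m$, and
neutral otherwise. Equation (\ref{ld}) bounds the probability that all blocks
are neutral. Since $m\ge2\eta$, it also bounds the probability of a given
pattern of positive and negative stripes, each two blocks wide.

The last step uses reflection positivity of the original spin Hamiltonian. Let
$r$ be the reflection in a line between two rows or columns of plaquettes, and
let $\theta$ be the antilinear automorphism with
$\theta{\bf S}_i=-{\bf S}_{ri}$. Because $g\ge0$, diagonalizing it puts $H$ in
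the form
\begin{equation}
H=H_{\rm left}+\theta H_{\rm left}-\sum_j{\cal O}_j\,\theta{\cal O}_j ,
\label{rp}
\end{equation}
where the ${\cal O}_j$ are real linear combinations of spin components in the
left half. This implies $\langle{\cal A}\,\theta{\cal A}\rangle\ge0$ for every
${\cal A}$ in that half~\cite{fl,fils}. The line passes through the centers of
octagons, so $r$ preserves the classes $B$ and $C$, and $\theta Z_p=Z_{rp}$.
The joint distribution of the $Z_p$ is therefore reflection positive.

We can now use the chessboard estimate~\cite{fl,fils}, which states the
following. Suppose a torus is tiled by ${\cal N}$ congruent rectangular cells,
an even number in each direction, and a normalized linear average is invariant
and positive under the reflections between cells. Then for factors
${\cal F}_j$ in distinct cells,
\begin{equation}
\Big|\Big\langle\prod_j{\cal F}_j\Big\rangle\Big|\le\prod_j[{\cal F}_j],
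\label{chess}
\end{equation}
where $[{\cal F}]^{\cal N}$ is the average of the product of reflected copies
of ${\cal F}$ in all cells. Let $w=2e^{-c\ell}$. Taking the blocks as cells, we
find from (\ref{ld}) that $n$ given blocks are all neutral with probability at
most $w^n$. We may also take as cells the pairs of adjacent blocks in one of
the four regular tilings by such dominoes. Reflecting a domino with opposite
signs produces the stripes. So $n$ given dominoes of one tiling have prescribed
opposite signs with probability at most $w^n$.

Suppose that two blocks $\Lambda,\Lambda'$ are neither both positive nor both
negative. Either $\Lambda$ is neutral, or $\Lambda'$ lies outside the connected
cluster of blocks of one sign that contains $\Lambda$. In the second case the
boundary of the cluster contains a closed self-avoiding contour which encloses
one of the two blocks or winds around the torus. There are $O(n^23^n)$ such
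contours with $n$ edges. Each edge bisects a domino in which the first block is
neutral, or the second is, or the signs are $(+,-)$ or $(-,+)$. For each of the
$4^n$ assignments of these alternatives, at least $n/8$ of the dominoes lie in
one tiling and have the same kind of defect, neutral or opposite. The total
probability is thus at most
\[
w+O\Big(\sum_{n\ge4}n^2\,12^n\,w^{n/8}\Big),
\]
and we fix $\ell$ so large that this is less than $\eta$. Then
$\langle m_\Lambda m_{\Lambda'}\rangle\ge m^2(1-\eta)-\eta\ge\mu-4\eta$ at every
separation, and so $\langle(N^{-1}\sum Z_p)^2\rangle\ge3\mu/4$. Finally,
$\langle H\rangle\le E_0+TN\ln16$, and (\ref{Q}) gives
$\langle Q_p\rangle=O(\lambda^2)$. Since $\Psi_p=\sqrt3Z_p+\Psi_pQ_p$, we obtain
$\langle\Psi^2\rangle\ge9\mu/4-O(\lambda)$. This proves (\ref{main}).

We next consider excitations that carry spin, and prove (\ref{gap}). Shift each
one-plaquette term of $H_0+D$ so that its lowest eigenvalue is zero. For small
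$\lambda$ it is then at least $Q_p/2$. A product of plaquette ground states has
$\langle H\rangle=0$, so the partition function is at least 1. Expand the trace
in powers of $V$ in imaginary time, and insert $P_p+Q_p$ for every $p$ between
successive operators. This assigns weights, not necessarily positive, to
histories recording when each plaquette is a singlet. Cut the time circle into
an even number $M$ of intervals of length $\tau_1$. A cell is one plaquette
during one interval, and we call it active unless the plaquette is a singlet
throughout. A vertex $V_{pq}$ makes both of its cells active, and an inserted
spin operator makes its own cell active.

Consider the connected cluster of active cells containing $S^z_j(0)$, and
rotate all spins within it by $\pi$ about the $x$ axis. Every vertex is
invariant, since its two cells are both inside or both outside the cluster.
Where the cluster begins or ends in time the plaquette is a singlet, on which
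the rotation acts trivially. The weight is therefore unchanged, although
$S^z_j$ is reversed. So it vanishes unless the cluster also contains
$S^z_i(\tau)$.

The average over histories is reflection positive in time, because the two
halves of the time circle give an operator and its adjoint. It is also
reflection positive in space: if we write the vertices crossing the line as in
(\ref{rp}) and fix them, the trace factorizes into a number and its complex
conjugate. Equation (\ref{chess}) follows from the resulting Schwarz
inequalities alone~\cite{fils}, so it holds for these cells in spite of the
signs.

Fix $\zeta>0$ with $36\cdot42^7\zeta\le e^{-1}$, and let $\tau_0=2\ln(1/\zeta)$.
For $T\le1/(2\tau_0)$ we can choose $\tau_0\le\tau_1\le2\tau_0$, and for small
$\lambda$ we have $4\|V_{pq}\|\le\zeta^2/\tau_1$. The modulus of a term of the
expansion is at most $16^N$, times the norms of its vertices and insertions,
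times $e^{-\tau_1/2}\le\zeta$ for each cell that is a nonsinglet throughout.
There are $2^N$ initial histories. Each vertex allows at most four
continuations, and each inserted spin, of norm $1/2$, allows two. The sum of
moduli is therefore at most $32^Ne^{2NM}\le42^{NM}$. So the condition that a
cell is inactive, and a spin insertion, both have $[{\cal F}]\le42$. If every
cell is active and there are no insertions, each cell touches a vertex or is a
nonsinglet throughout. Extracting $\zeta^2$ from each vertex then gives an
extra factor $\zeta^{NM}$, so the condition that a cell is active has
$[{\cal F}]\le42\zeta$.

A cluster of $n$ cells is specified by requiring these to be active and their
at most $6n$ neighbors to be inactive. By (\ref{chess}) it contributes at most
$42^{7n}\zeta^{n-2}$. There are at most $36^n$ such clusters containing a given
cell, and $n$ must exceed the distance between the cells of the two insertions.
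Summing over $n$ proves (\ref{gap}); the case of coinciding cells is trivial.

We can now place phase II among the other phases. Take $J_2=J_3=xJ_{BC}$ with
$0<x\le1/2$. Then $\rho=1/3$ and $h=8J_A(J_A-J_D)/(xJ_{BC}^2)-8/3$, where we
have restored $J_A$, and case ({\em a\/}) holds for $|h|\le0.95$. Fix a small
$x$, then fix $J_D$ below and sufficiently close to $J_A$, and increase
$J_{BC}$ from zero. At the two ends of this line we use a standard stability
theorem~\cite{yarotsky}: a periodic array of independent finite clusters, each
with a nondegenerate ground state, keeps a unique gapped ground state under any
finite-range perturbation that is small enough compared with the gap. We meet
three phases in turn:\\
(III) $J_{BC}\ll J_A-J_D$. The clusters are the plaquettes. The ground state is
unique, and so has all the lattice symmetries.\\
(II) $0.22\le J_A(J_A-J_D)/(xJ_{BC}^2)\le0.45$. Here $\lambda^2$ is of order
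$1-J_D/J_A$, so (\ref{main}) and (\ref{gap}) apply. The system is a paramagnet
with spin-Peierls order, at least up to a temperature $c(J_A-J_D)$.\\
(I) $J_{BC}\gg J_A$. The clusters are the links, and as $x$ is small the ground
state is again unique and symmetric.\\
The spin-Peierls phase thus lies between the two symmetric ones, as envisaged
in Ref.~\cite{sr}, and the line crosses at least two phase transitions.

We have not determined the nature of these transitions, whether further phases
intervene, or whether the singlet excitations in phase II are gapped. Nor have
we evaluated $\lambda_0$. The proof needs $J_3>0$ and weakly coupled
plaquettes, so it does not cover the nearest-neighbor model or the couplings of
CaV$_4$O$_9$ itself.

In a material with couplings in our range, the order would drive a distortion
with superlattice reflections at the wavevector $(\pi,\pi)$ of the plaquette
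lattice. This distinguishes it from the columnar state of Ref.~\cite{kzs},
which keeps the unit cell. By (\ref{gap}) and the spectral representation, the
dynamic spin structure factor at $T=0$ vanishes for $\omega<cJ_A$. The order is
produced by interactions on the much smaller scale $J_{BC}J_3/J_A$, and should
be sought in probes of the singlets, such as the specific heat and Raman
scattering.

In summary, the spin-Peierls phase proposed in Ref.~\cite{sr} occurs in a
spin-1/2 Heisenberg antiferromagnet with only two-spin exchange, in an open set
of couplings and over a range of temperatures.

\end{document}
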